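\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{THE JORDAN--MOORE--GIBSON--THOMPSON EQUATION:\\
A SHORT PROOF OF UNIFORM WELL-POSEDNESS\\
AND OF THE VANISHING RELAXATION LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaltenbacher and Nikoli\'c showed that the Dirichlet problem for the
Jordan--Moore--Gibson--Thompson equation, with or without quadratic gradient
nonlinearity, is solvable for small data uniformly in the relaxation time, and
that the solutions converge weakly* to those of the Kuznetsov or Westervelt
equation as this time vanishes. We give a short, self-contained proof under the
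same assumptions. It consists of one energy identity with constant coefficients,
an explicit formula that replaces all higher order energy estimates, and one
contraction argument, which covers both nonlinearities and the limiting
equations. The proof also gives uniqueness in the whole solution space and
convergence in norm.
\end{abstract}

\section{Introduction}
Sound of large amplitude, such as focused ultrasound, is commonly described by
the following equation for the acoustic velocity potential $\psi$:
\begin{equation}\label{classical}
\psi_{tt}-c^2\Delta\psi-\delta\Delta\psi_t
=\Bigl(\tfrac k2\psi_t^2+\sigma|\nabla\psi|^2\Bigr)_t .
\end{equation}
Here $c>0$ and $\delta>0$ are the speed and the diffusivity of sound, and
$k\in\mathbb R$ measures the nonlinearity of the medium. The choice $\sigma=1$
gives the Kuznetsov equation, and $\sigma=0$ the Westervelt equation. Both rest
on Fourier's law and propagate signals at infinite speed. The Maxwell--Cattaneo
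law with relaxation time $\tau>0$ leads instead to the
Jordan--Moore--Gibson--Thompson (JMGT) equation
\begin{equation}\label{JMGT}
L_\tau\psi:=\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t
=\Bigl(\tfrac k2\psi_t^2+\sigma|\nabla\psi|^2\Bigr)_t ,
\end{equation}
with $b=\delta+\tau c^2$; see Ref.~\cite{Jordan}.

The semigroup theory of $L_\tau$ is developed in Refs.~\cite{KLM,MMT}, and its
connection with wave equations with memory is exploited in Ref.~\cite{BP}. For
fixed $\tau$, small global solutions are constructed in Ref.~\cite{KLP} for the
Westervelt-type equation in pressure form, and in Ref.~\cite{RS} for the
Kuznetsov-type equation on $\mathbb R^3$.

Our subject is the work of Kaltenbacher and Nikoli\'c~\cite{KN}. They solve
\eqref{JMGT} on a bounded domain with bounds independent of $\tau$, and obtain
\eqref{classical} as a weak* limit. Extensions to nonlocal equations are given in
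Refs.~\cite{KNnonlocal,Nikolic}. For the Westervelt-type equation in pressure
form, Bongarti, Charoenphon, and Lasiecka~\cite{BCL} prove strong convergence,
and the recent survey~\cite{Survey} gives a streamlined analysis in which the
whole nonlinearity is a source term. The gradient nonlinearity has been harder to
handle. In Refs.~\cite{KN,KNnonlocal} it is treated by higher order energy
estimates for a linearization with variable coefficients, and
Ref.~\cite{Survey} omits its analysis because of the need for higher order
estimates.

\section{Main results}\label{sec:main}
We reprove the main results of Ref.~\cite{KN}, namely its Theorems~4.1 and~6.1 on
well-posedness and its Theorem~7.1 on the singular limit. They are contained in
Theorems~\ref{th:wellposed} and~\ref{th:limit} below. Two observations make the
higher order energy estimates unnecessary.

Firstly, the right-hand side of \eqref{JMGT} is the sum of
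\[
g=k\psi_t\psi_{tt}\qquad\text{and}\qquad h=2\sigma\nabla\psi\cdot\nabla\psi_t ,
\]
and these terms fit into the same energy estimate for different reasons. The term
$g$ vanishes on the boundary, so we can put a space derivative on it. The term
$h$ need not vanish there, but we can put a time derivative on it, provided that
$\psi$ is bounded in $H^3(\Omega)$.

Secondly, this $H^3$ bound requires no testing. The equation is a first order
ordinary differential equation in time for $b\Delta\psi-\tau\psi_{tt}$, and
solving it shows that $\Delta\psi$ takes values in $H^1(\Omega)$.

Section~\ref{sec:linear} turns these observations into a linear estimate that
holds down to $\tau=0$. Section~\ref{sec:nonlinear} solves \eqref{classical} and
\eqref{JMGT} by contraction on a ball that does not depend on $\tau$. In
Section~\ref{sec:limit}, the singular limit follows from the continuous
dependence of a fixed point on a parameter. There we also compare the proof with
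earlier ones and identify the ideas taken from them.

\subsection{Theoretical preliminaries and assumptions}
Fix $\sigma\in\{0,1\}$, $k\in\mathbb R$, arbitrary $T,c,\delta,\bar\tau>0$, and
$\bar b\ge\delta$. Until Section~\ref{sec:limit}, the parameters $\tau$ and $b$
vary independently in the range
\begin{equation}\label{range}
0\le\tau\le\bar\tau,\qquad \delta\le b\le\bar b .
\end{equation}
Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz domain with the
elliptic regularity that is also used in Ref.~\cite{KN}: for $j\in\{0,\sigma\}$,
\begin{equation}\label{elliptic}
v\in H_0^1,\ \Delta v\in H^j\quad\Longrightarrow\quad
v\in H^{2+j},\ \ \|v\|_{H^{2+j}}\le C_\Omega\|\Delta v\|_{H^j}.
\end{equation}
A boundary of class $C^{2+\sigma}$ suffices; see Section~6.3.2 in
Ref.~\cite{Evans}. We impose
\begin{equation}\label{data}
\psi=0\ \text{ on }\partial\Omega\times(0,T),\qquad
(\psi,\psi_t,\psi_{tt})|_{t=0}=\Psi:=(\psi_0,\psi_1,\psi_2).
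\end{equation}
When $\tau=0$, the third initial condition and all terms carrying a factor $\tau$
are dropped.

\subsubsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\Omega)$, and $L^pH^s$ for $L^p(0,T;H^s(\Omega))$. The spaces of solutions,
source pairs $F=(g,h)$, and initial data are
\begin{align*}
X^\sigma&=L^\infty(0,T;H^{2+\sigma})\cap W^{1,\infty}(0,T;H^2)\cap H^2(0,T;H_0^1),\\
Y^\sigma&=L^2(0,T;H_0^1)\times\bigl(L^\infty(0,T;H^\sigma)\cap H^1(0,T;L^2)\bigr),\\
Z^\sigma&=(H^{2+\sigma}\cap H_0^1)\times(H^2\cap H_0^1)\times H_0^1 .
\end{align*}
They are Banach spaces, $Z^\sigma$ with its product norm and the others with
\begin{align*}
\|\psi\|_{X^\sigma}^2&=\|\psi\|_{L^\infty H^{2+\sigma}}^2
 +\|\psi_t\|_{L^\infty H^2}^2+\|\psi_{tt}\|_{L^2H^1}^2,\\
\|F\|_{Y^\sigma}^2&=\|g\|_{L^2H^1}^2+\|h\|_{L^\infty H^\sigma}^2+\|h_t\|_{L^2L^2}^2 .
\end{align*}
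The dependence on $\tau$ is recorded by
\begin{align*}
\|\psi\|_{\sigma,\tau}^2&=\|\psi\|_{X^\sigma}^2
 +\tau\|\psi_{tt}\|_{L^\infty H^1}^2+\tau^2\|\psi_{ttt}\|_{L^2L^2}^2,\\
|\Psi|_{\sigma,\tau}^2&=\|\psi_0\|_{H^{2+\sigma}}^2+\|\psi_1\|_{H^2}^2
 +\tau\|\psi_2\|_{H^1}^2 .
\end{align*}
An equation $L_\tau\psi=f$ with $\psi\in X^\sigma$ and $f\in L^2L^2$ is understood
in the sense of distributions. For $\tau>0$ it implies $\psi_{ttt}\in L^2L^2$, so
that \eqref{data} is meaningful.

The constants hidden in $\lesssim$ depend only on $\Omega$ and the fixed
quantities above; for $\sigma=0$ they do not depend on $\bar\tau$. The final time
enters them only through Gronwall's inequality and nonnegative powers of $T$.
Hence the same constants work on every shorter time interval.

\subsubsection{Helpful inequalities}
Besides Poincar\'e's inequality, we need the product estimates
\begin{equation}\label{products}
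\|uv\|\lesssim\|u\|_{H^1}\|v\|_{H^1},\qquad
\|uv\|\lesssim\|u\|_{H^2}\|v\|,\qquad
\|uv\|_{H^1}\lesssim\|u\|_{H^2}\|v\|_{H^1}.
\end{equation}
The first two follow from $H^1\hookrightarrow L^4$ and
$H^2\hookrightarrow L^\infty$, and they imply the third by the product rule. In
the third, $uv\in H_0^1$ whenever $v\in H_0^1$.

\section{Analysis of the linear equation}\label{sec:linear}
We begin with the operator $L_\tau$ and a source that is split as in
Section~\ref{sec:main}.

\begin{theorem}\label{th:linear}
Assume \eqref{range}, and let $\Psi\in Z^\sigma$ and $F=(g,h)\in Y^\sigma$. Then
$L_\tau\psi=g+h$ with the conditions \eqref{data} has exactly one solution
$\psi=:S_\tau(\Psi,F)$ in $X^\sigma$. It belongs to
$C([0,T];H^{2+\sigma})\cap C^1([0,T];H^2)$, and
\begin{equation}\label{linear}
\|\psi\|_{\sigma,\tau}\lesssim|\Psi|_{\sigma,\tau}+\|F\|_{Y^\sigma}.
\end{equation}
\end{theorem}

\begin{proof}
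Let $V_n$ be the span of the first $n$ Dirichlet eigenfunctions of $-\Delta$, and
$P_n$ the $L^2$-orthogonal projection onto $V_n$. The first two steps treat
$\sigma=0$.

\step{Step 1: The energy estimate.}
Suppose that the initial data, $g$, and $h$ take values in $V_n$. The problem then
consists of $n$ scalar linear ordinary differential equations with constant
coefficients. It has a solution in $H^3(0,T;V_n)$, or in $H^2(0,T;V_n)$ if
$\tau=0$. With $w=b\Delta\psi_t+c^2\Delta\psi+h$, we have
\begin{equation}\label{system}
\tau\psi_{ttt}+\psi_{tt}=w+g,\qquad w_t=b\Delta\psi_{tt}+c^2\Delta\psi_t+h_t .
\end{equation}
Test the first equation with $-b\Delta\psi_{tt}$ and the second with $w$, and add.
The terms $b(w,\Delta\psi_{tt})$ cancel. Thus
$E=b\tau\|\nabla\psi_{tt}\|^2+\|w\|^2+\|\Delta\psi\|^2$ satisfies
\begin{equation}\label{identity}
\tfrac12E'+b\|\nabla\psi_{tt}\|^2
=b(\nabla g,\nabla\psi_{tt})+(h_t,w)+(\Delta\psi_t,\,c^2w+\Delta\psi).
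\end{equation}
The definition of $w$ gives $\|\Delta\psi_t\|^2\lesssim E+\|h\|^2$. By Young's
inequality,
\[
E'+b\|\nabla\psi_{tt}\|^2\lesssim E+\|\nabla g\|^2+\|h\|^2+\|h_t\|^2 .
\]
Since $E(0)\lesssim|\Psi|_{0,\tau}^2+\|h(0)\|^2$, Gronwall's inequality yields
\[
\sup_{[0,T]}\bigl(E+\|\Delta\psi_t\|^2\bigr)+\|\nabla\psi_{tt}\|_{L^2L^2}^2
\lesssim|\Psi|_{0,\tau}^2+\|F\|_{Y^0}^2 .
\]
This also bounds $\tau\psi_{ttt}=w+g-\psi_{tt}$ in $L^2L^2$. In view of
\eqref{elliptic}, we have proved \eqref{linear} for such data.

\step{Step 2: Existence and uniqueness.}
The projections $P_n$ converge strongly to the identity on $L^2$, $H_0^1$, and
$H^2\cap H_0^1$. Hence $(P_n\Psi,P_nF)\to(\Psi,F)$ in $Z^0\times Y^0$ for general
data. By Step~1 applied to differences, the corresponding solutions form a Cauchy
sequence for $\|\cdot\|_{0,\tau}$. Their limit $\psi$ solves the problem and obeys
\eqref{linear}. Uniform convergence gives $\psi\in C^1([0,T];H^2)$ and
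$\tau\psi_{tt}\in C([0,T];H^1)$. The solution is unique because each coefficient
in its eigenfunction expansion solves a scalar linear initial value problem.

\step{Step 3: The third space derivative.}
Let $\sigma=1$, let $\psi$ be the solution from Step~2, and put $a=c^2/b$. In terms
of $y=b\Delta\psi-\tau\psi_{tt}\in H^1(0,T;L^2)$, the equation reads
\[
y_t+ay=(1-a\tau)\psi_{tt}-g-h .
\]
Therefore
\begin{equation}\label{formula}
b\Delta\psi(t)=\tau\psi_{tt}(t)+e^{-at}(b\Delta\psi_0-\tau\psi_2)
+\int_0^te^{-a(t-s)}\bigl[(1-a\tau)\psi_{tt}-g-h\bigr](s)\,\mathrm ds .
\end{equation}
By Step~2 and $\tau\le\sqrt{\bar\tau}\sqrt\tau$, each term on the right lies in
$C([0,T];H^1)$, with norm $\lesssim|\Psi|_{1,\tau}+\|F\|_{Y^1}$. Now
\eqref{elliptic} gives $\psi\in C([0,T];H^3)$ and \eqref{linear}.
\end{proof}

\section{Well-posedness of the nonlinear equations for $\tau\ge0$}
\label{sec:nonlinear}
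We now treat both types of the JMGT equation and their limiting equations
together.

\begin{theorem}\label{th:wellposed}
There exist $\rho,\rho_0>0$ with the following property. For all $\tau$ and $b$ as
in \eqref{range} and all $\Psi\in Z^\sigma$ with $|\Psi|_{\sigma,\tau}\le\rho_0$,
problem \eqref{JMGT}, \eqref{data} has exactly one solution $\psi\in X^\sigma$, and
\[
\|\psi\|_{\sigma,\tau}\le\rho .
\]
If $\sigma=0$, then $\rho$ and $\rho_0$ do not depend on $\bar\tau$.
\end{theorem}

\begin{proof}
Define the bilinear map
\[
N(\phi,\psi)=(g,h)=\bigl(k\phi_t\psi_{tt},\ 2\sigma\nabla\phi\cdot\nabla\psi_t\bigr).
\]
The two components of $N(\psi,\psi)$ add up to the right-hand side of
\eqref{JMGT}.

\step{Step 1: The bilinear estimate.}
Let $\phi,\psi\in X^\sigma$. By \eqref{products}, $g$ takes values in $H_0^1$ and
\[
\|g\|_{L^2H^1}\lesssim\|\phi_t\|_{L^\infty H^2}\|\psi_{tt}\|_{L^2H^1}.
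\]
If $\sigma=0$, then $h=0$. If $\sigma=1$, then
$h_t=2\nabla\phi_t\cdot\nabla\psi_t+2\nabla\phi\cdot\nabla\psi_{tt}$, and
\eqref{products} gives
\begin{align*}
\|h\|_{L^\infty H^1}&\lesssim\|\phi\|_{L^\infty H^3}\|\psi_t\|_{L^\infty H^2},\\
\|h_t\|_{L^2L^2}&\lesssim\sqrt T\,\|\phi_t\|_{L^\infty H^2}\|\psi_t\|_{L^\infty H^2}
 +\|\phi\|_{L^\infty H^3}\|\psi_{tt}\|_{L^2H^1}.
\end{align*}
Thus $N:X^\sigma\times X^\sigma\to Y^\sigma$ is bounded. By
Theorem~\ref{th:linear}, there is a constant $M\ge1$, independent of $\tau$ and
$b$ (and of $\bar\tau$ if $\sigma=0$), such that
\begin{equation}\label{bilinear}
\|S_\tau(\Psi,N(\phi,\psi))\|_{\sigma,\tau}
\le M\bigl(|\Psi|_{\sigma,\tau}+\|\phi\|_{X^\sigma}\|\psi\|_{X^\sigma}\bigr)
\qquad\text{for all }\Psi\in Z^\sigma .
\end{equation}

\step{Step 2: Contraction.}
The solutions in $X^\sigma$ are exactly the fixed points of
$\mathcal T_\tau\psi=S_\tau(\Psi,N(\psi,\psi))$. Set
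\[
\rho=\frac1{4M},\qquad\rho_0=\frac{\rho}{2M},\qquad
B=\{\psi\in X^\sigma:\|\psi\|_{X^\sigma}\le\rho\}.
\]
The map $S_\tau$ is linear, and
$N(\phi,\phi)-N(\psi,\psi)=N(\phi-\psi,\phi)+N(\psi,\phi-\psi)$. For
$\phi,\psi\in B$, estimate \eqref{bilinear} therefore gives
\begin{equation}\label{contraction}
\|\mathcal T_\tau\psi\|_{\sigma,\tau}\le M(\rho_0+\rho^2)=\tfrac34\rho,\qquad
\|\mathcal T_\tau\phi-\mathcal T_\tau\psi\|_{X^\sigma}
\le\tfrac12\|\phi-\psi\|_{X^\sigma}.
\end{equation}
By Banach's theorem, $\mathcal T_\tau$ has exactly one fixed point in $B$, and it
satisfies the asserted bound.

\step{Step 3: Every solution lies in $B$.}
Let $\phi\in X^\sigma$ be any solution, and let $m(t)$ be its $X^\sigma$ norm taken
over $(0,t)$. Since $\phi=\mathcal T_\tau\phi$, the time continuity in
Theorem~\ref{th:linear} shows that $m$ is continuous and $m(0+)\le\rho_0<\rho$.
Estimate \eqref{bilinear} on $(0,t)$ gives $m(t)\le M(\rho_0+m(t)^2)$, which
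excludes the value $m(t)=\rho$. Hence $m(T)<\rho$.
\end{proof}

\section{Singular limit for vanishing relaxation time}\label{sec:limit}
From now on $b=\delta+\tau c^2$ and $\bar b=\delta+\bar\tau c^2$, so that
\eqref{JMGT} with $\tau=0$ is \eqref{classical}.

\begin{theorem}\label{th:limit}
Let $\Psi\in Z^\sigma$ satisfy $|\Psi|_{\sigma,\tau}\le\rho_0$ for all
sufficiently small $\tau>0$, and let $\psi^\tau$ be the solutions from
Theorem~\ref{th:wellposed}. Then
\[
\|\psi^\tau-\bar\psi\|_{X^\sigma}\to0\qquad\text{as }\tau\to0,
\]
where $\bar\psi$ is the unique solution in $X^\sigma$ of \eqref{classical} with
$\bar\psi(0)=\psi_0$ and $\bar\psi_t(0)=\psi_1$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:wellposed} with $\tau=0$ provides $\bar\psi\in B$ and its
uniqueness.

\step{Step 1: Reduction to the linear equation.}
We have $\psi^\tau-\bar\psi=(\mathcal T_\tau\psi^\tau-\mathcal T_\tau\bar\psi)
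+(\mathcal T_\tau\bar\psi-\mathcal T_0\bar\psi)$, so \eqref{contraction} implies
\[
\|\psi^\tau-\bar\psi\|_{X^\sigma}
\le2\|\mathcal T_\tau\bar\psi-\mathcal T_0\bar\psi\|_{X^\sigma}.
\]
The source $N(\bar\psi,\bar\psi)$ does not depend on $\tau$. It thus suffices to
show, for each fixed $(\Psi,F)\in Z^\sigma\times Y^\sigma$, that
$u^\tau=S_\tau(\Psi,F)$ converges to $u=S_0(\Psi,F)$ in $X^\sigma$.

\step{Step 2: Convergence in $X^0$.}
By \eqref{linear}, the linear operators $S_\tau:Z^0\times Y^0\to X^0$,
$0\le\tau\le\bar\tau$, are uniformly bounded. We may therefore restrict ourselves
to a dense set and assume that $\Psi\in V_n^3$ and $g,h\in C^\infty([0,T];V_n)$
for some $n$. Then $u\in C^\infty([0,T];V_n)$, and
\[
L_\tau(u^\tau-u)=\tau\,(c^2\Delta u_t-u_{ttt}),
\]
with initial data $(0,0,\psi_2-u_{tt}(0))$. The source is $O(\tau)$ in
$L^2(0,T;H_0^1)$ and the data are $O(\sqrt\tau)$ in $|\cdot|_{0,\tau}$. By
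\eqref{linear}, $u^\tau\to u$ in $X^0$.

\step{Step 3: Convergence in $X^1$.}
Let $\sigma=1$ and $(\Psi,F)\in Z^1\times Y^1$, and write \eqref{formula} for
$u^\tau$. As $\tau\to0$, we have $b\to\delta$ and $a\to c^2/\delta$. Moreover,
$u^\tau_{tt}\to u_{tt}$ in $L^2H^1$ by Step~2, and
$\tau\|u^\tau_{tt}\|_{L^\infty H^1}=O(\sqrt\tau)$ by \eqref{linear}. Thus the
right-hand side of \eqref{formula} converges in $C([0,T];H^1)$ to the right-hand
side of the same formula for $u$. It follows that $\Delta u^\tau\to\Delta u$ in
$C([0,T];H^1)$, and \eqref{elliptic} gives $u^\tau\to u$ in $C([0,T];H^3)$.
\end{proof}

\begin{remark}[On the statements in Ref.~\cite{KN}]
Our spaces $X^0$, $X^1$, $Z^0$, $Z^1$ are the spaces $\bar X^W$, $\bar X^K$,
$X_0^W$, $X_0^K$ of Ref.~\cite{KN}, and $|\Psi|_{\sigma,\tau}\le\rho_0$ is the
smallness condition imposed there. A prescribed $b>0$ is covered by taking
$\delta=\bar b=b$ in \eqref{range}.

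For $\sigma=0$, Theorem~\ref{th:wellposed} then gives Theorem~4.1 of
Ref.~\cite{KN} for all $\tau>0$ and adds uniqueness. For $\sigma=1$ and
$z=\psi_t+\frac{c^2}b\psi$, the triangle inequality gives
\[
\tau\|z_t\|_{L^\infty H^1}^2+\|z_t\|_{L^2H^1}^2+\|z\|_{L^\infty H^2}^2
+\|\psi\|_{L^\infty H^3}^2\lesssim\|\psi\|_{1,\tau}^2\le\rho^2 .
\]
This is the estimate of Theorem~6.1 there, after renaming $\rho$. Our uniqueness
class $X^1$ contains the solution space of that theorem, and $\bar\tau$ need not
be small. Finally, Theorem~\ref{th:limit} implies the weak* convergence of
Theorem~7.1 there. It also gives the strong convergence left open in Remark~7.2 of
that paper.
\end{remark}

\begin{remark}[On boundary terms]
Integrating the gradient nonlinearity by parts in space produces boundary terms.
In the arXiv version of Ref.~\cite{KN}, they are estimated by means of
$\|\partial_\nu v\|_{H^{-1/2}(\partial\Omega)}\le C\|v\|_{H^1}$. This inequality
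does not hold uniformly on the spaces $V_n$: on $\Omega=(0,\pi)$, the function
$v=\sum_{j=1}^nj^{-1}\sin(jx)$ has $v'(0)=n$ and $\|v'\|^2=n\pi/2$. No boundary
term occurs in \eqref{identity}. In particular, the above results hold without any
boundary condition on $\Delta\psi_0$.
\end{remark}

\subsection{Comparison to the proofs in the literature}
Several ingredients come from earlier work. Testing with $-\Delta\psi_{tt}$ and
moving a time derivative onto the source is the first estimate of Ref.~\cite{KN};
our variable $w$ is a compact way of organizing it. Keeping the coefficients
constant, and integrating a source with zero boundary values by parts in space, is
the approach of Ref.~\cite{Survey} to the Westervelt-type equation. Formula
\eqref{formula} is a variant of the familiar reduction of $L_\tau$ to a wave
equation coupled with an ordinary differential equation or a memory
term~\cite{KLM,MMT,BP}. Strong relaxation limits are obtained from uniform bounds
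and density in Ref.~\cite{BCL}. The continuity argument in
Section~\ref{sec:nonlinear} is classical (cf.\ Lemma~3.7 in Ref.~\cite{Strauss}),
and so is the uniform contraction principle behind Step~1 of the last proof.

The simplification comes from combining the splitting of the source with
\eqref{formula}. The proof in Ref.~\cite{KN} uses two linear theorems with variable
coefficients and non-degeneracy conditions. It derives three energy identities,
with the test functions $-\Delta\psi_{tt}$, $-\Delta z_t$, and $\Delta^2\psi$, and
applies Schauder's theorem to one nonlinearity and Banach's to the other. The limit
then requires compactness and uniqueness theorems for \eqref{classical} from the
literature. The later treatment in Ref.~\cite{KNnonlocal} retains variable
coefficients and weak limits, and tests with both $-\Delta\psi_{tt}$ and
$\Delta^2\psi_{tt}$. Here there is one energy identity and one fixed-point
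argument, no subsequence is extracted, and no result on \eqref{classical} or
\eqref{JMGT} is quoted.

As in Ref.~\cite{KN}, the final time is arbitrary but finite, and $\rho_0$ depends
on it. We do not address the memory kernels of Refs.~\cite{KNnonlocal,Nikolic}, or
the infinite time horizon and the weaker smallness condition that Ref.~\cite{BCL}
achieves for the Westervelt-type equation in pressure form.

\end{document}
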